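\documentclass[11pt]{article}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsthm,amssymb,amsmath,xspace}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{proposition}{Proposition}

\def\dd{\mathinner{.\,.}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\occ}{\mathsf{occ}}
\newcommand{\per}{\mathsf{per}}
\newcommand{\lcp}{\mathsf{lcp}}
\newcommand{\lcs}{\mathsf{lcs}}
\newcommand{\str}{\mathsf{str}}
\newcommand{\sd}{\mathsf{sd}}
\newcommand{\lo}{\mathit{lo}}
\newcommand{\hi}{\mathit{hi}}
\newcommand{\RPM}{\textsc{RPM}\xspace}

\title{Resilient Pattern Mining in Linear Time over Any Alphabet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

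\begin{abstract}
A substring of a string $S$ of length $n$ is \emph{$(\tau,k)$-resilient} if it has at least $\tau$ occurrences in every string obtained from $S$ by at most $k$ substitutions. Bian et al.\ (ICDM 2025) showed how to mine these substrings in $\cO(n\log n)$ time when the alphabet has at least four letters, and they proposed studying other edit operations.

We settle the complexity of this problem. (I) We give a deterministic $\cO(n)$-time algorithm for all $\tau$ and $k$, which is optimal. (II) The algorithm is exact for every alphabet size, including the binary case, where destroying an occurrence may force the creation of a new one. (III) The same bound holds when insertions and deletions are also allowed. In fact, over any alphabet with at least two letters, allowing them does not change the set of resilient substrings.
\end{abstract}

\section{Introduction}

Let $S$ be a string of length $n$ over an alphabet $\Sigma$, and let $\tau,k\in[1,n]$. The \textsc{$(\tau,k)$-Resilient Pattern Mining} (\RPM) problem is to find the substrings of $S$ whose frequency cannot be pushed below $\tau$ by $k$ letter substitutions. It was introduced by Bian, Charalampopoulos, Ayad, Mohamed, Pissis, and Loukides~\cite{Bian}. Their main theorem solves it in $\cO(n\log n)$ time and $\cO(n)$ space when $|\Sigma|\geq 4$. To our knowledge, this is the best previous result.

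\begin{example}\label{ex:binary}
Let $S=\texttt{0011}$ and $\tau=k=1$. Over $\Sigma=\{\texttt{0},\texttt{1}\}$, the resilient substrings are \texttt{0}, \texttt{1}, and \texttt{01}. The last one occurs only once in $S$, yet it occurs in each of \texttt{1011}, \texttt{0111}, \texttt{0001}, and \texttt{0010}. Over $\Sigma=\{\texttt{0},\texttt{1},\texttt{2}\}$ it is not resilient, as \texttt{0211} shows.
\end{example}

\paragraph*{Motivation.} Resilient substrings have been applied to genome collections, versioned text, and clustering~\cite{Bian}. On the algorithmic side, three questions remain. First, frequent substrings can be read off a suffix tree in linear time, so does resilience have to cost more? Second, what happens over two or three letters? The algorithm of~\cite{Bian} assumes that substitutions need not create occurrences, and Example~\ref{ex:binary} shows that this fails for binary strings. Third, can insertions and deletions be handled? This direction is explicitly left open in~\cite{Bian}.

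\paragraph*{Contributions and Paper Organization.} We answer all three questions. Our main result, Theorem~\ref{the:main}, is that \emph{\RPM can be solved in $\cO(n)$ time and space, for every alphabet size, under both Hamming and edit distance}. The output is an array of size $n$, so this is optimal. The proof has three parts.

{\bf 1.} We call a substring \emph{robust} if any $k$ positions of $S$ miss at least $\tau$ of its occurrences. Using Greene's duality theorem, we express robustness by two threshold conditions, each monotone in the length of the substring. See Section~\ref{sec:criterion}.

{\bf 2.} We find the robust substrings in $\cO(n)$ time. A combinatorial lemma confines the undecided substrings to suffix tree paths that involve at most $2n$ occurrences in total. We search each path in time linear in its number of occurrences. See Section~\ref{sec:algo}.

{\bf 3.} We show that, for $|\Sigma|\geq2$, robustness coincides with resilience under either distance, except for binary patterns of the form $a^hb$ or $ba^h$. This rests on a modification lemma of Ben-Eliezer, Korman, and Reichman~\cite{BKR}. We then decide all exceptional patterns in $\cO(n)$ total time by a reduction to maximum-sum segments. See Section~\ref{sec:alphabet}.

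Section~\ref{sec:related} reviews earlier work, and Section~\ref{sec:conclusion} contains final remarks.

\section{Preliminaries}\label{sec:prelim}

\paragraph*{Strings.} We work in the word RAM model. As in~\cite{Bian}, the alphabet is $\Sigma=[0,\sigma)$ with $\sigma=n^{\cO(1)}$. We write $S[i\dd j)$ for the fragment $S[i]\cdots S[j-1]$ of $S=S[0\dd n)$. Patterns are nonempty, and $\occ_S(P)$, or simply $\occ(P)$, is the set of starting positions of $P$ in $S$. A position $z$ \emph{hits} the occurrence $x\in\occ(P)$ if $z\in[x,x+|P|)$. Two occurrences \emph{overlap} if some position hits both, and they are \emph{consecutive} if no occurrence starts between them. A set of pairwise overlapping occurrences is hit by a single position.

An integer $q>0$ is a \emph{period} of $P$ if $P[i]=P[i+q]$ whenever both letters exist, and $\per(P)$ is the least period. The periodicity lemma~\cite{FW} says that if $p$ and $q$ are periods of $P$ and $p+q\leq|P|$, then so is $\gcd(p,q)$. We denote the Hamming distance by $d_H$ and the edit distance (unit-cost insertions, deletions, and substitutions) by $d_E$. Finally, $x^+=\max\{x,0\}$.

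\paragraph*{Indexes.} Let $\mathsf{ST}(S)$ be the suffix tree of $S$ followed by a unique end marker. Its leaves are identified with the starting positions of their suffixes. A node $v$ spells the string $\str(v)$, of length $\sd(v)$. The suffix tree and the suffix array can be built in $\cO(n)$ time~\cite{Farach}. Range minima and maxima in an array take $\cO(1)$ time after linear preprocessing~\cite{BFC}. Hence, after $\cO(n)$-time preprocessing of $S$ and its reverse, the following values take $\cO(1)$ time:
\begin{itemize}
\item $\lcp(x,y)$, the length of the longest common prefix of $S[x\dd n)$ and $S[y\dd n)$;
\item $\lcs(x,y)$, the length of the longest common suffix of $S[0\dd x)$ and $S[0\dd y)$.
\end{itemize}
We also use deterministic linear-time selection~\cite{BFPRT}.

\paragraph*{Problem Definition.} The integers $\tau,k\in[1,n]$ are fixed throughout.

\begin{definition}
A substring $P$ of $S$ is
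\begin{itemize}
\item \emph{resilient} if $|\occ_{S'}(P)|\geq\tau$ for every $S'\in\Sigma^n$ with $d_H(S,S')\leq k$;
\item \emph{edit-resilient} if $|\occ_{S'}(P)|\geq\tau$ for every $S'\in\Sigma^*$ with $d_E(S,S')\leq k$;
\item \emph{robust} if, for every set $H$ of at most $k$ positions, at least $\tau$ occurrences of $P$ in $S$ are hit by no position of $H$.
\end{itemize}
\end{definition}

Robustness is resilience to substitutions by a letter outside $\Sigma$, which is the working model of~\cite{Bian}.

\vspace{2mm}
\noindent\fbox{\begin{minipage}{0.96\columnwidth}
\textsc{$(\tau,k)$-Resilient Pattern Mining} (\RPM)\\
{\bf Input:} $S\in\Sigma^n$ and $\tau,k\in[1,n]$.\\
{\bf Output:} For each $i\in[0,n)$, the maximum length $\mathsf{OUTPUT}[i]$ of a resilient substring starting at position $i$, or $0$ if there is none.
\end{minipage}}
\vspace{2mm}

\RPM \emph{under edit distance} is defined in the same way with edit-resilient substrings. An occurrence of a string contains an occurrence of each of its prefixes at the same position, which gives the following fact.

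\begin{fact}[Monotonicity]\label{fct:mono}
Each of the three properties passes from a string to its nonempty prefixes.
\end{fact}

\section{A Duality-based Criterion for Robustness}\label{sec:criterion}

Our criterion is derived from the following theorem.

\begin{theorem}[Greene~\cite{Greene}; see {\cite[Theorem 2.1]{BF}}]\label{the:greene}
In a poset with $N$ elements, let $c_j$ and $A_j$ be the maximum sizes of a union of $j$ chains and of a union of $j$ antichains, respectively. Then $(c_j-c_{j-1})_{j\geq1}$ and $(A_j-A_{j-1})_{j\geq1}$ are non-increasing and form conjugate partitions of $N$.
\end{theorem}

Counting the cells of the Young diagram outside its first $k$ columns gives
\begin{equation}\label{eq:dual}
N-A_k=\sum_{j\geq1}(c_j-c_{j-1}-k)^+=\max_{j\geq0}\,(c_j-jk).
\end{equation}

Fix a substring $P$ of $S$, and let $m=|P|$ and $p=\per(P)$. Order $\occ(P)$ by letting $x$ precede $y$ when $x+m\leq y$. The antichains are the sets hit by a single position. Thus $P$ is robust if and only if $N-A_k\geq\tau$. By Dilworth's theorem, $c_j=c_j(P)$ is the maximum size of a set of occurrences in which no position hits more than $j$ members.

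To compute these numbers, we group the occurrences, much as in~\cite{Bian}. Call two consecutive occurrences $x<y$ \emph{tight} if $2(y-x)<m$. Cutting the sorted list of occurrences at every pair that is not tight splits it into \emph{clusters}. The next lemma collects standard consequences of periodicity.

\begin{lemma}\label{lem:clusters}
\begin{enumerate}
\item[(a)] If two consecutive occurrences are at distance $q\leq m-p$, then $q=p$. In particular, tight occurrences are at distance $p$.
\item[(b)] If a position hits at least three occurrences, then all occurrences it hits lie in one cluster.
\item[(c)] If a string $Q$ occurs at two distinct members of one cluster, then $Q$ is a prefix of the infinite string $U^\infty$, where $U=P[0\dd p)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let the occurrences be $x$ and $x+q$. As $q$ is a period of $P$, we have $q\geq p$. The occurrences share at least $p$ positions, so $S[x\dd x+q+m)$ has period $p$. Hence $P$ occurs at $x+p$, and $q=p$. For a tight pair, $p\leq q<m/2$ gives $q\leq m-p$.

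(b) The hit occurrences are contiguous in the sorted list. Take three successive ones. Their two distances sum to less than $m$. The smaller distance is therefore that of a tight pair, so it equals $p$ and $2p<m$. The other distance is less than $m-p$, so it also equals $p$ by (a). Both pairs are thus tight.

(c) If the members are $x<y$, then $S[x\dd y)=U^j$ for some $j\geq1$ by (a). So $Q$ is a prefix of $U^jQ$, and hence of $U^\infty$.
\end{proof}

Let $\alpha=\lceil m/p\rceil$. Two members of a cluster overlap exactly when their ranks in it differ by less than $\alpha$. Cut each cluster, from the left, into \emph{pieces} of $\alpha$ occurrences, the last piece possibly being shorter. The \emph{label} of an occurrence is its rank in its piece, counted from $1$. Let $\mu_j$ be the number of occurrences with label $j$. This is the number of pieces of size at least $j$, so $\mu_1\geq\mu_2\geq\cdots$. Define
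\begin{equation}\label{eq:phi}
\nu(P)=c_1(P),\qquad \Phi(P)=\mu_1+\mu_2+\sum_{j\geq3}(\mu_j-k)^+ .
\end{equation}
Thus $\nu(P)$ is the maximum number of non-overlapping occurrences. Since $|\occ(P)|-\Phi(P)=\sum_{j\geq3}\min\{k,\mu_j\}$, we also have
\begin{equation}\label{eq:pieces}
\Phi(P)=|\occ(P)|-\sum_{i=1}^{k}(s_i-2)^+,
\end{equation}
where $s_1\geq s_2\geq\cdots$ are the sizes of the pieces, padded with zeros.

\begin{proposition}\label{prop:criterion}
A substring $P$ is robust if and only if $\nu(P)\geq\tau+k$ or $\Phi(P)\geq\tau+2k$. Neither $\nu$ nor $\Phi$ increases when $P$ is extended to the right.
\end{proposition}
\begin{proof}
We claim that $c_j=\mu_1+\dots+\mu_j$ for $j\geq2$. Each piece is hit by a single position, so a set counted by $c_j$ contains at most $j$ members of each piece. This proves the upper bound. For the lower bound, take all occurrences with label at most $j$. By Lemma~\ref{lem:clusters}(b), a position hits either at most two occurrences, or at most $\alpha$ successive members of one cluster. In the latter case their labels are distinct. Either way, it hits at most $j$ of the chosen occurrences.

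As the $\mu_j$ are non-increasing, the claim gives $\max_{j\geq2}(c_j-jk)=\Phi(P)-2k$. By~\eqref{eq:dual},
\[N-A_k=\max\{0,\ \nu(P)-k,\ \Phi(P)-2k\},\]
and the criterion follows because $\tau\geq1$. Extending $P$ removes some occurrences and lengthens the others, so no $c_j$ increases. Hence neither does $\nu$ or $\Phi$.
\end{proof}

\begin{example}
Let $S=\texttt{a}^8$, $P=\texttt{aaa}$, and $k=1$. The six occurrences form one cluster, with labels $1,2,3,1,2,3$. So $\nu(P)=2$ and $\Phi(P)=5$, and $P$ is robust exactly when $\tau\leq3$. In contrast, if no two occurrences of a pattern overlap, then $\nu=\Phi$ and the condition on $\nu$ decides.
\end{example}

\section{A Linear-Time Algorithm for Robust Substrings}\label{sec:algo}

\paragraph*{High-Level Idea.} Let $t=\tau+k$. By Proposition~\ref{prop:criterion}, a robust substring has at least $t$ occurrences. Consider the part of the suffix tree formed by the substrings with at least $t$ occurrences. (I) A substring with three leaves of this part below it is always robust. What remains splits into disjoint subtrees, each covered by at most two paths. (II) Along one path, the clusters and their overlaps undergo only linearly many changes. We search over these changes, and after each test we compress the instance so that the next test costs half as much.

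\paragraph*{Roadmap.} Section~\ref{sec:lemmas} proves two lemmas. Section~\ref{sec:main} uses them to reduce the problem to searching paths, and Section~\ref{sec:functions} implements the search.

\subsection{Combinatorial Lemmas}\label{sec:lemmas}

\begin{lemma}\label{lem:three}
Suppose that $P$ is a prefix of three strings, none of which is a prefix of another, and that each of them occurs at least $t$ times in $S$. Then $P$ is robust.
\end{lemma}
\begin{proof}
At most one of the three strings is a prefix of $P[0\dd\per(P))^\infty$. Let $Q_1$ and $Q_2$ be two that are not. The sets $\occ(Q_1)$ and $\occ(Q_2)$ are disjoint subsets of $\occ(P)$. By Lemma~\ref{lem:clusters}(c), each has at most one member in each cluster of $P$. Their union is thus a set of at least $2t$ occurrences of $P$ with at most two members per cluster. By Lemma~\ref{lem:clusters}(b), no position hits three of them. Taking every second one in sorted order gives $\nu(P)\geq t$.
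\end{proof}

The second lemma turns a list of fragments into the output array.

\begin{lemma}\label{lem:output}
Given $\cO(n)$ fragments of $S$, we can compute in $\cO(n)$ time, for all $i$, the length of the longest prefix of $S[i\dd n)$ that is a prefix of one of them.
\end{lemma}
\begin{proof}
The value for $i$ is the maximum of $\min\{\ell,\lcp(i,z)\}$ over the given fragments $S[z\dd z+\ell)$. Initialize $R[z]$ to the largest length of a given fragment starting at $z$, or to $0$. Scan the suffix array forward and then backward. When moving from suffix $x$ to suffix $y$, set $R[y]:=\max\{R[y],\min\{R[x],\lcp(x,y)\}\}$. The $\lcp$ of two suffixes is the minimum $\lcp$ of the adjacent pairs between them in the suffix array. So each fragment contributes its value in one of the scans, and never contributes more.
\end{proof}

\subsection{Main Algorithm}\label{sec:main}

The algorithm uses a function $\textsc{LongestRobust}(z,\ell_0,X)$. Its arguments are a position $z$, a length $\ell_0\in[1,n-z]$, and the sorted list $X=\occ(S[z\dd z+\ell_0))$. It returns the longest robust prefix of $S[z\dd n)$ of length at least $\ell_0$, if there is one.

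\paragraph*{Preprocessing.} We build the indexes of Section~\ref{sec:prelim}. A non-root node of $\mathsf{ST}(S)$ is \emph{heavy} if its subtree has at least $t$ leaves. As $t\geq2$, a heavy node is internal and spells a substring of $S$. A \emph{tip} is a heavy node with no heavy child. One traversal computes the number $w(v)$ of tips in the subtree of each node $v$.

\paragraph*{Phase 1.} For every heavy node $v$ with $w(v)\geq3$, we report one occurrence of $\str(v)$. This string is robust by Lemma~\ref{lem:three}.

\paragraph*{Phase 2.} A heavy node $v$ is a \emph{top} if $w(v)\leq2$ and its parent $v'$ is the root or has $w(v')\geq3$. The subtrees of the tops are pairwise disjoint. We mark each leaf with the top above it, if any. A single scan of the positions $0,\dots,n-1$ then produces, for every top $v$, the sorted list $X_v$ of its leaves. For each of the at most two tips $u$ in the subtree of $v$, we choose a leaf $z$ below $u$, call $\textsc{LongestRobust}(z,\sd(v')+1,X_v)$, and report the returned fragment, if any.

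\begin{lemma}\label{lem:reduction}
The robust substrings are exactly the nonempty prefixes of the reported fragments. The lists passed to \textsc{LongestRobust} have total size at most $2n$, and all work outside these calls takes $\cO(n)$ time.
\end{lemma}
\begin{proof}
Reported fragments are robust, and so are their prefixes. Conversely, let $P$ be robust, and let $v_P$ be the highest node whose string has $P$ as a prefix. This node is heavy. If $w(v_P)\geq3$, then Phase~1 reports $\str(v_P)$. Otherwise $v_P$ lies on the path from a top $v$ to a tip $u$. In the call made for $u$, the string $P$ is a prefix of $S[z\dd n)$ of length at least $\ell_0$. So it is a prefix of the returned fragment. Finally, the lists $X_v$ are disjoint and each is used at most twice.
\end{proof}

\subsection{The Functions of the Algorithm}\label{sec:functions}

Fix a call $\textsc{LongestRobust}(z,\ell_0,X)$. Let $N=|X|$ and $L=[\ell_0,n-z]$, and write $P_\ell=S[z\dd z+\ell)$ for $\ell\in L$. With $d_x=\lcp(x,z)$, we have
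\[\occ(P_\ell)=X_\ell:=\{x\in X: d_x\geq\ell\}.\]
By Proposition~\ref{prop:criterion}, it suffices to find the largest $\ell\in L$ with $\nu(P_\ell)\geq\tau+k$ and the largest $\ell\in L$ with $\Phi(P_\ell)\geq\tau+2k$, and to take the larger of those that exist. The functions \textsc{DisjointSearch} and \textsc{PieceSearch} find these two lengths in $\cO(N)$ time. They share the following representation and search scheme.

\paragraph*{Links.} We add a sentinel $-n$ with $d_{-n}=n$, used only as a left endpoint. A pair $x<y$ from $X\cup\{-n\}$ is \emph{alive} at $\ell\in L$ if $x$ and $y$ are neighbors in the sorted set $X_\ell\cup\{-n\}$. This holds exactly when
\[\max\{d_u: u\in X,\ x<u<y\}<\ell\leq\min\{d_x,d_y\},\]
where $\max\emptyset=0$. A \emph{link} is a pair that is alive at some length.

Let $(x,y)$ be a link. If $d_y\leq d_x$, then $x$ is the nearest element to the left of $y$ with $d$-value at least $d_y$. Otherwise, $y$ is the nearest element to the right of $x$ with $d$-value at least $d_x$. So there are $\cO(N)$ links. Two stack-based scans list the candidates, and range maximum queries give the intervals in which they are alive. We bucket-sort the links by the index of $y$ in $X$. All of this takes $\cO(N)$ time.

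A link $(x,y)$ is \emph{closing} at $\ell$ if $x$ and $y$ are the last two members of a cluster of $P_\ell$.

\begin{lemma}\label{lem:closing}
Let $(x,y)$ be a link and $q=y-x$. The link is closing at $\ell$ if and only if it is alive at $\ell$, $\ell>2q$, and $\ell>\lcp(x,y)-q$. These lengths form an interval of at most $q$ integers. At each of them, $\per(P_\ell)=q$ and the cluster has size $\gamma=2+\lfloor\lcs(x,y)/q\rfloor$.
\end{lemma}
\begin{proof}
The first two conditions say that $x$ and $y$ are tight occurrences; they exclude the sentinel. Assume that they hold. Then $\per(P_\ell)=q$, and the cluster is a maximal progression of occurrences with difference $q$. It contains $y+q$ if and only if the period $q$ of $S[x\dd y+\ell)$ extends by $q$ more letters to the right, that is, $\lcp(x,y)\geq\ell+q$. Likewise, it contains $x-jq$ if and only if $\lcs(x,y)\geq jq$. Finally, being alive implies $\ell\leq\lcp(x,y)$, which bounds the length of the interval.
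\end{proof}

By Lemma~\ref{lem:closing}, the value $\alpha=\lceil\ell/q\rceil$ changes at most once while a link is closing. We split the interval at this change and store a \emph{record} $(I,q,\alpha,\gamma)$ for each nonempty part $I$. This yields $\cO(N)$ records in $\cO(N)$ time. For every $\ell\in L$, the records with $\ell\in I$ correspond one-to-one to the clusters of $P_\ell$ with at least two members.

\paragraph*{The Search Scheme.} We use prune-and-search~\cite{Megiddo,Frederickson}. Let $f$ be non-increasing on $L$, and suppose that we want the largest $\ell$ with $f(\ell)\geq\theta$. We are given a multiset of $\cO(N)$ \emph{breakpoints} such that $f(\ell)=f(\ell+1)$ unless $\ell$ is a breakpoint.

If $f(\ell_0)<\theta$, there is no answer. Otherwise we maintain a range $[\lo,\hi]$ containing the answer, initially $L$. The breakpoints in $[\lo,\hi)$ are \emph{pending}, and $E$ is their number, with multiplicity. In one \emph{round}, we select a median pending breakpoint $\beta$. If $f(\beta+1)\geq\theta$, we set $\lo:=\beta+1$; otherwise we set $\hi:=\beta$. The breakpoints that stay pending lie strictly on one side of $\beta$, so $E$ is at least halved. When $E=0$, the function is constant on $[\lo,\hi]$ and the answer is $\hi$. Hence the search takes $\cO(N)$ time, provided that the first test takes $\cO(N)$ time and each round takes $\cO(E)$ time.

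\paragraph*{The \textsc{DisjointSearch} Function.} The value $\nu(P_\ell)$ is attained by the usual greedy algorithm, which scans the occurrences from left to right and picks each one that overlaps none picked before. We simulate it with one bit of state.

\begin{lemma}[\textsc{DisjointSearch}]\label{lem:nu}
In $\cO(N)$ time, we can find the largest $\ell\in L$ with $\nu(P_\ell)\geq\tau+k$, or determine that there is none.
\end{lemma}
\begin{proof}
Fix $\ell$. We process all links in order of their right endpoints, maintaining a counter and a bit $b$, both initially $0$. A link $(x,y)$ with $q=y-x$ performs one of the following \emph{actions}.
\begin{enumerate}
\item If it is alive and $\ell\leq q$, it sets $b:=1$ and adds $1$ to the counter.
\item If it is alive and $q<\ell\leq2q$, it sets $b:=1-b$ and adds the new value of $b$ to the counter.
\item If it is closing, with record $(I,q,\alpha,\gamma)$, let $g=\gamma-2+b$. It adds $1-b+\lfloor g/\alpha\rfloor$ to the counter. It then sets $b:=1$ if $\alpha$ divides $g$, and $b:=0$ otherwise.
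\item In all other cases, it does nothing.
\end{enumerate}
We claim that, after an action of type 1, 2, or 3, the counter is the number of occurrences up to and including $y$ that the greedy algorithm picks, and $b$ indicates whether it picks $y$.

In types 1 and 2, $y$ is the first member of its cluster. By Lemma~\ref{lem:clusters}(b), overlapping occurrences from different clusters are consecutive. So in type 1, $y$ overlaps no earlier occurrence and is picked. In type 2, the only earlier occurrence it overlaps is $x$. As $x$ ends the previous cluster, $b$ describes $x$, and $y$ is picked exactly when $x$ is not.

In type 3, $b$ describes the first member of the cluster, and no other member overlaps an earlier cluster. If $b=1$, the picked ranks are $1,1+\alpha,1+2\alpha,\dots$, and rank $1$ is already counted. If $b=0$, they are $2,2+\alpha,2+2\alpha,\dots$. Both cases match the action. This proves the claim, so the final counter is $\nu(P_\ell)$.

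An action is specified by the new bit and the increment for each of the two values of $b$. The composition of two actions has the same form and is computed in $\cO(1)$ time. By Lemma~\ref{lem:closing}, the action of a link changes $\cO(1)$ times as $\ell$ varies, at lengths that we know. These are its breakpoints.

We run the search scheme on the sequence of links. An item with no pending breakpoint has the same action throughout $[\lo,\hi]$. Initially and after each round, we replace every maximal stretch of such items by one item, their composition. A round therefore starts with at most $2E+1$ items. Evaluating them at $\beta+1$ and compressing them again takes $\cO(E)$ time, as required.
\end{proof}

\paragraph*{The \textsc{PieceSearch} Function.} Here we cannot merge the unchanging clusters into a constant-size summary. However, a single unchanging cluster with at least two members fixes all labels, and then selection finishes the search.

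\begin{lemma}[\textsc{PieceSearch}]\label{lem:phi}
In $\cO(N)$ time, we can find the largest $\ell\in L$ with $\Phi(P_\ell)\geq\tau+2k$, or determine that there is none.
\end{lemma}
\begin{proof}
We evaluate $\Phi(P_\ell)$ by~\eqref{eq:pieces}. Singleton clusters contribute nothing to the sum. A record with $\ell\in I$ contributes $\lfloor\gamma/\alpha\rfloor$ pieces of size $\alpha$ and at most one piece of size $\gamma\bmod\alpha$. Given a multiset as a list of values with multiplicities, we can sum its $k$ largest elements in time linear in the length of the list: split the list at its median and recurse on one half. So, given $|X_\ell|$ and a list of records that includes all those with $\ell\in I$, we obtain $\Phi(P_\ell)$ in time linear in the length of that list.

As breakpoints we take $d_x$ for every $x\in X$, and $\ell_1-1$ and $\ell_2$ for every record with $I=[\ell_1,\ell_2]$. During the search we keep the elements with $d_x\in[\lo,\hi)$, the number of elements with $d_x\geq\hi$, and the records whose intervals meet $[\lo,\hi]$. As long as no record has $I\supseteq[\lo,\hi]$, every kept record has a pending breakpoint. A round, including the filtering of these lists, then takes $\cO(E)$ time.

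As soon as some record $(I,q,\alpha,\gamma)$ has $I\supseteq[\lo,\hi]$, we leave the scheme and finish as follows. For all $\ell\in[\lo,\hi]$, we have $\per(P_\ell)=q<\ell/2$ and $\lceil\ell/q\rceil=\alpha$. The rank of $x\in X_\ell$ in its cluster is then one plus the largest $j$ such that $S[0\dd x)$ ends with $S[z\dd z+q)^j$. This does not depend on $\ell$. Hence $x$ has the same label at $\ell$ as at $\lo$.

We compute the labels of $X_{\lo}$ by one scan of $X$ and bucket the elements by label; labels are at most $N$. For each label $j\geq3$, we use selection to discard the $k$ elements with the largest $d$-values, or all elements if there are fewer than $k$. If $\mu_j$ elements with this label have $d_x\geq\ell$, then $(\mu_j-k)^+$ of them remain. By~\eqref{eq:phi}, for every $\ell\in[\lo,\hi]$, the value $\Phi(P_\ell)$ is the number of remaining elements with $d_x\geq\ell$. The answer is therefore the minimum of $\hi$ and the $(\tau+2k)$-th largest remaining $d$-value, which exists because $\Phi(P_{\lo})\geq\tau+2k$. This step takes $\cO(N)$ time and is performed at most once.
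\end{proof}

\paragraph*{Wrapping up.} By Lemmas~\ref{lem:nu} and~\ref{lem:phi}, \textsc{LongestRobust} takes $\cO(|X|)$ time. Together with Lemma~\ref{lem:reduction}, this gives the following result.

\begin{theorem}\label{the:robust}
In $\cO(n)$ time and space, we can compute $\cO(n)$ fragments of $S$ whose nonempty prefixes are exactly the robust substrings of $S$.
\end{theorem}

\section{Editing with Letters from Any Alphabet}\label{sec:alphabet}

We now pass from robustness to resilience. Assume that $|\Sigma|\geq2$; the unary case is treated at the end. A pattern is \emph{exceptional} if $|\Sigma|=2$ and it equals $a^hb$ or $ba^h$ for letters $a\neq b$ and some $h\geq1$.

\subsection{Non-Exceptional Patterns}

The next lemma is essentially due to Ben-Eliezer, Korman, and Reichman~\cite{BKR}, and its counting step also appears in~\cite{Bian}. We include a short proof of the form we need.

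\begin{lemma}\label{lem:modify}
Let $P$ be non-exceptional, let $T\in\Sigma^*$, and let $K$ be a nonempty set of pairwise overlapping occurrences of $P$ in $T$. A single substitution with a letter of $\Sigma$ can destroy all occurrences in $K$ without creating an occurrence of $P$.
\end{lemma}
\begin{proof}
Let $m=|P|$. A substitution at $z$ destroys every occurrence hit by $z$, and any occurrence it creates is hit by $z$.

\emph{Case 1: $|K|\geq2$.} Let $x<y$ be in $K$, and let $q=y-x<m$. Obtain $T'$ by any substitution at a position $z$ that hits all of $K$, so $y\leq z<x+m$. Suppose that this creates an occurrence at $u$. The interval $J=[u,u+m)\cap[x,y+m)$ contains $z$ and has more than $q$ elements. Indeed, it contains $[x,y]$ if $u<x$, it contains $[x+m-1,y+m)$ if $u>y$, and it has $m$ elements otherwise. Choose a window of $q$ consecutive positions of $J$ that includes $z$. Both $T[x\dd y+m)$ and $T'[u\dd u+m)$ start with $P[0\dd q)$ and have period $q$. So the window spells a rotation of $P[0\dd q)$ in both $T$ and $T'$. This is impossible, because a single substitution changes the letter counts of the window.

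In the remaining cases, $K=\{x\}$.

\emph{Case 2: $|\Sigma|\geq3$.} There are at least $2m$ substitutions within $[x,x+m)$. A created occurrence starts at one of the $2m-2$ positions $u$ with $0<|u-x|<m$. Each $u$ arises from at most one substitution, which has to repair the only mismatch between $T[u\dd u+m)$ and $P$. So some substitution creates nothing.

\emph{Case 3: $\Sigma=\{0,1\}$.} If $P$ uses only one letter, flip any position of the occurrence. Otherwise assume, by symmetry, that $P$ starts with $1$. Let $1^i$ and $0^j$ be its longest blocks of ones and of zeros. Apply the first suitable rule to the occurrence at $x$.
\begin{itemize}
\item If $P$ contains $0^j1$, flip this $1$. A created occurrence starts with $1$, so it would contain the whole resulting fragment $0^{j+1}$, which is impossible. If this rule does not apply, then $0^j$ occurs in $P$ only as a suffix.
\item If $P$ contains $01^i$, flip this $0$. A created occurrence ends with $0$, so it would contain $1^{i+1}$. If this rule does not apply, then $1^i$ occurs in $P$ only as a prefix.
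\item If $i+j<m$, flip position $x+i$. A created occurrence starting before $x$ would contain $1^i$ other than as a prefix. One starting after $x$ would contain $0^j$ other than as a suffix.
\item Otherwise $P=1^i0^j$, and $i,j\geq2$ as $P$ is not exceptional. If $x>0$ and $T[x-1]=1$, flip position $x$. The new $0$ lies between two ones, whereas every $0$ of $P$ is adjacent to another $0$. If not, flip position $x+i-1$. The new $0$ follows a $1$, so a created occurrence would have to start at $x-1$, where there is no $1$.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{lem:equiv}
Every robust substring is edit-resilient, and every edit-resilient substring is resilient. Every non-exceptional resilient substring is robust.
\end{lemma}
\begin{proof}
Consider an alignment of $S$ with $S'$ that uses at most $k$ edits. Let $H$ contain the deleted and substituted positions of $S$ and, for each insertion, the next position of $S$, if any. Then $|H|\leq k$, and the occurrences not hit by $H$ are copied to distinct occurrences in $S'$. This proves the first statement. The second follows from $d_E\leq d_H$.

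For the third, let $P$ be non-exceptional, and let $H$ be a set of at most $k$ positions that misses fewer than $\tau$ of its occurrences. For each $z\in H$ in turn, apply Lemma~\ref{lem:modify} to the occurrences that $z$ hits in the current string, if there are any. No occurrence is ever created. So, after at most $k$ substitutions, only occurrences missed by $H$ remain, and $P$ is not resilient.
\end{proof}

\subsection{Exceptional Patterns}

By reversing $S$ and exchanging the two letters, it suffices to treat $P=0^h1$. Let $Z_1,\dots,Z_r$ be, from left to right, the maximal blocks of zeros in $S$ that have length at least $h$ and are followed by a $1$. Then $r=|\occ(P)|$. An adversary can remove an occurrence by breaking up a block, or by merging it with the next block or with the end of the string.

For $j\in[1,r]$, let \emph{gap} $j$ be the fragment between $Z_j$ and $Z_{j+1}$, or the rest of $S$ after $Z_r$ if $j=r$. Let $a_j=\lfloor|Z_j|/h\rfloor$, and let $b_j$ be the number of ones in gap $j$. Both numbers are positive. A \emph{plan} is a family of at most $\tau$ disjoint integer intervals in $[1,r+1]$, one of which contains $r+1$. Its \emph{cost} is
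\[\sum_{j\text{ lies in no interval}}a_j\ +\sum_{j\text{ and }j+1\text{ lie in the same interval}}b_j .\]

\begin{lemma}\label{lem:plan}
The minimum cost of a plan equals both the minimum of $d_H(S,S')$ over $S'\in\Sigma^n$ and the minimum of $d_E(S,S')$ over $S'\in\Sigma^*$, subject to $|\occ_{S'}(P)|<\tau$.
\end{lemma}
\begin{proof}
As $d_E\leq d_H$, it suffices to turn plans into substitutions, and edits into plans.

Take a plan. For each $j$ in no interval, flip every $h$-th letter of $Z_j$. This takes $a_j$ substitutions and leaves no $0^h$ in $Z_j$. Whenever $j$ and $j+1$ lie in the same interval, flip the $b_j$ ones of gap $j$. A maximal block of at least $h$ zeros in the new string either is a suffix of it, or stretches from the start of $Z_{j_1}$ to the end of $Z_{j_2}$ for an interval $[j_1,j_2]$ of the plan with $j_2\leq r$. Hence $P$ has at most $\tau-1$ occurrences.

Conversely, take an alignment of $S$ with a string $S'$ such that $|\occ_{S'}(P)|<\tau$. Call $j$ \emph{spared} if some length-$h$ fragment of $Z_j$ is copied to $S'$ with no edit inside it. Fix one such fragment, and let $Y_j$ be the maximal block of zeros of $S'$ containing its copy. For each block $Y$ that arises in this way, form the interval from the least to the greatest spared $j$ with $Y_j=Y$. These intervals are disjoint, since the alignment preserves order. If one of the blocks is a suffix of $S'$, extend its interval to $r+1$. Otherwise add the interval $[r+1,r+1]$. Every block $Y$ that is not a suffix yields its own occurrence of $P$ in $S'$. So there are at most $\tau$ intervals, and they form a plan.

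If $j$ lies in no interval, it is not spared. Then each of $a_j$ disjoint length-$h$ fragments of $Z_j$ contains a deleted or substituted zero, or an insertion strictly inside it. If $j$ and $j+1$ lie in the interval of a block $Y$, then gap $j$ lies between two fragments copied into $Y$, or it follows such a fragment and $Y$ is a suffix of $S'$. In both cases, all its $b_j$ ones are deleted or substituted. The edits counted here are distinct, so the alignment costs at least as much as the plan.
\end{proof}

A cheapest plan can be found with the following result.

\begin{theorem}[Bengtsson and Chen~\cite{BC}; see also~\cite{GN}]\label{the:segments}
Given an array of $N$ numbers and an integer $\kappa\in[1,N]$, we can find $\kappa$ disjoint subarrays of maximum total sum in $\cO(N)$ time.
\end{theorem}

\begin{lemma}\label{lem:exceptional}
An exceptional substring is resilient if and only if it is edit-resilient. One occurrence of each resilient exceptional substring can be found in $\cO(n)$ total time.
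\end{lemma}
\begin{proof}
By Lemma~\ref{lem:plan}, each of the two properties holds for $P=0^h1$ exactly when every plan costs more than $k$. This proves the first statement.

If $r<\tau$, then $P$ is not resilient. Otherwise put $a_{r+1}=n+1$, and let $M$ be the maximum total sum of at most $\tau$ disjoint subarrays of
\[(a_1,\,-b_1,\,a_2,\,-b_2,\,\dots,\,a_r,\,-b_r,\,a_{r+1}).\]
An optimal family has exactly $\tau$ nonempty subarrays. Indeed, a smaller family either misses a positive entry, which can be added, or covers a negative entry, which can be cut out. So Theorem~\ref{the:segments} computes $M$ in $\cO(r)$ time.

In an optimal family, each subarray starts and ends with a positive entry. The last entry is covered, since it exceeds $a_1+\dots+a_r$. Families with these two properties correspond one-to-one to plans, and their total sum is $a_1+\dots+a_{r+1}$ minus the cost. The minimum cost is thus $a_1+\dots+a_{r+1}-M$.

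We do this for $h=1,2,\dots,n$. The list of blocks for $h+1$ is obtained by filtering the list for $h$, and the values $b_j$ come from prefix sums. A block $Z$ appears in only $|Z|$ lists, so the lists have total length at most $n$. The three symmetric families of patterns are handled in the same way.
\end{proof}

We can now state and prove the main result.

\begin{theorem}\label{the:main}
For every alphabet $\Sigma=[0,\sigma)$ with $1\leq\sigma\leq n^{\cO(1)}$, every $S\in\Sigma^n$, and all $\tau,k\in[1,n]$, both \RPM and \RPM under edit distance can be solved deterministically in $\cO(n)$ time and space. If $\sigma\geq2$, the two problems have the same output.
\end{theorem}
\begin{proof}
Let $\sigma\geq2$. By Lemmas~\ref{lem:equiv} and~\ref{lem:exceptional}, resilience and edit-resilience coincide, and the resilient substrings are the robust ones together with the resilient exceptional ones. Theorem~\ref{the:robust} and Lemma~\ref{lem:exceptional} produce $\cO(n)$ fragments in $\cO(n)$ time. By Fact~\ref{fct:mono}, their nonempty prefixes are exactly the resilient substrings. Lemma~\ref{lem:output} then yields $\mathsf{OUTPUT}$.

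If $\sigma=1$, substitutions cannot change $S$, so $\mathsf{OUTPUT}[i]=\min\{n-i,\,n-\tau+1\}$. Under edit distance, the worst case is $k$ deletions, so $\mathsf{OUTPUT}[i]=\min\{n-i,\,(n-k-\tau+1)^+\}$.
\end{proof}

\section{Related Work}\label{sec:related}

The closest work is that of Bian et al.~\cite{Bian}. From it we take the problem, the use of a letter outside $\Sigma$, the view of the solution as a cut of the suffix tree, and the grouping of periodic occurrences into clusters and batches of $\alpha$. Their algorithm maintains occurrence lists in mergeable balanced trees and performs binary search on edges, and each of these steps costs a logarithmic factor. Lemma~\ref{lem:three} makes the first step unnecessary, and Section~\ref{sec:functions} replaces the second. Compressing the settled stretches of a sequence during a search is in the spirit of Frederickson's path partitioning algorithm~\cite{Frederickson}.

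Hitting as many intervals as possible with $k$ points was studied by Chrobak et al.~\cite{CGLN} and Damaschke~\cite{Damaschke}, and with weights by Brank and Ho\v{c}evar~\cite{BH}. These works consider one family of intervals, whereas \RPM has a family for each substring. Computing $\nu(P)$ for all substrings is the string statistics problem~\cite{AP}, for which Brodal et al.~\cite{BLOP} gave an $\cO(n\log n)$-time algorithm. We only need to compare $\nu(P)$ with one threshold. Radoszewski~\cite{Rad} computed related statistics of overlapping consecutive occurrences in linear time using runs.

Ben-Eliezer et al.~\cite{BKR} identified the exceptional patterns, which they call \emph{almost homogeneous}. They also computed, in linear time, the number of substitutions needed to remove all occurrences of a given pattern, exceptional or not. In our terms, this decides resilience for one pattern and $\tau=1$. Theorem~\ref{the:main} does so for all substrings and any $\tau$ within the same time bound.

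\section{Conclusions}\label{sec:conclusion}

We showed that \RPM can be solved in optimal $\cO(n)$ time for every alphabet size, and that insertions and deletions can be allowed at no extra cost. Resilient substrings are thus asymptotically as cheap to mine as frequent ones. Our results are theoretical, and we have not evaluated the algorithm experimentally. They do not cover models that forbid substitutions or that allow transpositions.

\end{document}
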